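\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem*{maintheorem}{Main Theorem}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\NR}{{\mathbb S}}
\newcommand{\Ptail}{\P_{\mathrm{tail}}}
\newcommand{\Gtail}{G_{\mathrm{tail}}}
\newcommand{\of}{\subseteq}
\newcommand{\forces}{\Vdash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coll}{coll}
\DeclareMathOperator{\trcl}{trcl}
\newcommand{\Cof}{\mathrm{Cof}}

\title{Indestructibility refutes the level-by-level agreement between
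strong compactness and supercompactness\thanks{AMS subject codes: 03E35,
03E55. Keywords: supercompact cardinal, strongly compact cardinal,
indestructibility, level-by-level agreement, coding.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Apter and Hamkins asked whether a Laver indestructible supercompact
cardinal can coexist with a level-by-level agreement between strong
compactness and supercompactness. We prove in ZFC that it cannot, whether
or not there are large cardinals above it. In fact, below such a cardinal
there are many $\gamma$ that are $\rho$-strongly compact for every
$\rho<2^{\gamma^+}$ without being $\gamma^+$-supercompact. This is optimal:
full indestructibility is consistent with the assertion that
$\rho$-strong compactness implies $\eta$-supercompactness for all regular
$\eta$ and all regular $\rho\geq 2^\eta$.
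\end{abstract}

Laver \cite{Lav78} showed how to prepare a supercompact cardinal $\kappa$
so that no ${<}\kappa$-directed closed forcing destroys its
supercompactness. Apter and Shelah \cite{AS97} built models with
supercompact cardinals in which strong compactness and supercompactness
coincide at every regular degree, apart from the exceptions discovered by
Menas \cite{Men74}. The central problem of Apter and Hamkins \cite{AH02} is
whether a single model can have both features.

\begin{question}[Apter and Hamkins]\label{Q}
Is the existence of an indestructible supercompact cardinal $\kappa$
consistent with level-by-level agreement?
\end{question}

They proved that the answer is \emph{no} if some $\lambda>\kappa$ is
$2^\lambda$-supercompact. In the absence of such $\lambda$ they came close
to the answer \emph{yes} in two ways, obtaining full agreement with
indestructibility by stratified forcing, and full indestructibility with
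agreement on a large set. Apter later found further approximations to a
positive answer. Level-by-level agreement is consistent with a supercompact
cardinal whose strong compactness is indestructible \cite{Apt07}. The
agreement between $\gamma^+$-strong compactness and
$\gamma^+$-supercompactness for all $\gamma$ is consistent with
indestructibility by those ${<}\kappa$-directed closed posets that add no
$\kappa^+$-sequences \cite{Apt08}. See also \cite{Apt15}.

In this article we show that the answer to Question \ref{Q} is \emph{no},
with no additional hypothesis. We then determine how far the agreement must
be relaxed in order to become compatible with indestructibility.

\begin{maintheorem}\leavevmode
\begin{enumerate}
\item If $\kappa$ is indestructibly supercompact, then level-by-level
agreement fails unboundedly often below $\kappa$. It suffices that $\kappa$
be indestructibly $(\kappa+2)$-strong, or that for a single regular
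$\lambda\geq\kappa$ the $\lambda^+$-supercompactness of $\kappa$ be
indestructible by ${\leq}\lambda$-directed closed forcing.
\item The failure extends over many levels. If $\kappa$ is indestructibly
supercompact and $\alpha<\kappa$, then stationarily many $\gamma<\kappa$
satisfy $2^{\gamma^+}=\gamma^{+\alpha+2}$ and are
$\gamma^{+\alpha+1}$-strongly compact but not $\gamma^+$-supercompact.
\item The failure need extend no further. Relative to a supercompact
cardinal, it is consistent that there is an indestructible supercompact
cardinal and that, for all regular $\gamma\leq\eta$ and all regular
$\rho\geq2^\eta$, if $\gamma$ is $\rho$-strongly compact then $\gamma$ is
$\eta$-supercompact.
\end{enumerate}
\end{maintheorem}

Each of the three sections below is devoted to the corresponding part of
this theorem.

Our terminology follows \cite{AH02}. A poset is \emph{${<}\kappa$-directed
closed} if its directed subsets of size less than $\kappa$ have lower
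bounds, and \emph{${\leq}\lambda$-directed closed} if it is
${<}\lambda^+$-directed closed. We allow preorders as forcing notions. A
property of $\kappa$ is \emph{indestructible} by a class of posets if it
holds, and continues to hold after forcing with any of them. When no class
is named, the ${<}\kappa$-directed closed posets are meant. A \emph{fine
measure} on $P_\gamma\eta$, for $\gamma$ regular and uncountable, is a fine
$\gamma$-complete ultrafilter. The cardinal $\gamma$ is
\emph{$\eta$-strongly compact} if there is such a measure, and
\emph{$\eta$-supercompact} if there is a normal one. Call a pair of regular
cardinals $\gamma\leq\eta$ a \emph{violation} if $\gamma$ is
$\eta$-strongly compact, but is neither $\eta$-supercompact nor a limit of
$\eta$-strongly compact cardinals. \emph{Level-by-level agreement} is the
assertion that there are no violations. For inaccessible $\kappa$, the
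violations with $\eta<\kappa$ depend only on $V_\kappa$. We write
$\add(\eta,\theta)$ for the forcing that adds $\theta$ Cohen subsets to
$\eta$, and $\coll(\kappa,\eta)$ for the tree $\eta^{<\kappa}$ ordered by
extension.

We use two classical consequences of the $\eta$-strong compactness of
$\gamma$, for regular $\eta\geq\gamma$. The first is Solovay's theorem
\cite{Sol74} that $\eta^{<\gamma}=\eta$. The second is that every
stationary subset of $\eta\cap\Cof_\omega$ reflects, where $\Cof_\omega$ is
the class of ordinals of cofinality $\omega$. We also need the following
well-known facts. Inner models are always models of ZFC.

\begin{observation}\label{Obs}
Suppose that $\gamma\leq\eta=\eta^{<\gamma}$. If $N$ is an inner model with
$P(\eta)\of N$, then $H_{\eta^+}\of N$, and every (normal) fine measure on
$P_\gamma\eta$ in the sense of $N$ is one in $V$. If $\gamma$ is
$\eta$-supercompact, then there is an $\eta$-supercompactness embedding
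$j:V\to N$ with critical point $\gamma$ such that $\gamma$ is not
$\eta$-supercompact in $N$.
\end{observation}

\begin{proof}
Every member of $H_{\eta^+}$ is coded by a subset of $\eta$. So $N$ has all
the subsets of $P_\gamma\eta$ and all the functions from $P_\gamma\eta$ to
$\eta$, which gives the first claim. For the second, let $j:V\to N$ be the
ultrapower by a normal fine measure on $P_\gamma\eta$ with $j(\gamma)$
least. If $U\in N$ were another such measure, then $N$ would compute
$j_U(\gamma)$ correctly. Since $j(\gamma)>\eta$ is inaccessible in $N$, we
would have $j_U(\gamma)<j(\gamma)$.
\end{proof}

\section{An outright incompatibility}

Here is the precise form of our answer to Question \ref{Q}.

\begin{theorem}[Incompatibility Theorem]\label{No}
Assume one of the following.
\begin{enumerate}
\item[(a)] For some regular $\lambda\geq\kappa$, the
$\lambda^+$-supercompactness of $\kappa$ is indestructible by
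${\leq}\lambda$-directed closed forcing.
\item[(b)] The $(\kappa+2)$-strongness of $\kappa$ is indestructible by
${<}\kappa$-directed closed forcing.
\end{enumerate}
Then for every $\alpha<\kappa$ there is a violation $(\gamma,\nu)$ with
$\alpha<\gamma\leq\nu<\kappa$.
\end{theorem}

The argument of \cite{AH02} forces a violation at a large cardinal above
$\kappa$ and reflects it. Having no such cardinal, we shall find the
violation inside an ultrapower. Say that a set is \emph{captured by
$P(\eta)$} if it belongs to every inner model that includes
$P(\eta)$.\footnote{The quantifier over classes is harmless. The sets we
capture will be defined in all such inner models by one formula, with one
parameter from $H_{\eta^+}$.} A fine measure on $P_\kappa\eta$ that is
captured by $P(\eta)$ belongs to every $\eta$-supercompactness ultrapower,
including those in which $\kappa$ has lost its $\eta$-supercompactness.
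Magidor's counterexample to agreement at singular degrees (see
\cite[Lemma 7]{AS97}) is likewise found in such an ultrapower. The first
lemma carries out this step, taking care to avoid the Menas exceptions.

\begin{sublemma}\label{Reflect}
Suppose that $\eta>\kappa$ is regular and that some fine measure $D$ on
$P_\kappa\eta$ is captured by $P(\eta)$. Suppose also that there is an
elementary $j:V\to M$ with critical point $\kappa$ such that
$j(\kappa)>\eta$ and $P(\eta)\of M$. Then for every $\alpha<\kappa$ there
is a violation $(\gamma,\nu)$ with $\alpha<\gamma\leq\nu<\kappa$.
\end{sublemma}

\begin{proof}
By Solovay's theorem, $\eta^{<\kappa}=\eta$. Let $\delta\leq\kappa$ be the
least $\eta$-strongly compact cardinal above $\alpha$, and consider any
inner model $N$ with $P(\eta)\of N$.

We claim that $\delta$ is $\eta$-strongly compact in $N$. If
$\delta=\kappa$, this is witnessed by $D\in N$. If $\delta<\kappa$, then
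since $V_\kappa\of N$ we may choose in $N$, for each $y\in P_\kappa\eta$, a
fine $\delta$-complete ultrafilter $D_y$ on $P_\delta(y)$, principal when
$|y|<\delta$. Then
$$\bigl\{Y\of P_\delta\eta : \{y : Y\cap P_\delta(y)\in D_y\}\in D\bigr\}$$
is a fine measure in $N$, proving the claim. By Observation \ref{Obs}, no
cardinal in $(\alpha,\delta)$ is $\eta$-strongly compact in $N$. So
$(\delta,\eta)$ is a violation in $N$, unless $\delta$ is
$\eta$-supercompact there.

If $\delta$ is not $\eta$-supercompact in $V$, then it is not
$\eta$-supercompact in $M$. Thus $M$ has a violation strictly between
$j(\alpha)=\alpha$ and $j(\kappa)$, and by elementarity $V$ has one
strictly between $\alpha$ and $\kappa$. If $\delta$ is $\eta$-supercompact
in $V$, take an $\eta$-supercompactness embedding $i:V\to N$ with critical
point $\delta$ such that $\delta$ is not $\eta$-supercompact in $N$. Then
$N$ has a violation strictly between $\alpha$ and $i(\delta)$, so $V$ has
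one strictly between $\alpha$ and $\delta$.
\end{proof}

The real work is to capture a measure by directed closed forcing. When
$\lambda$ is regular and $\eta=\lambda^+$, call a poset \emph{tame} if it
is ${\leq}\lambda$-directed closed, has the $\eta^+$-chain condition and
has size at most $2^\eta$. Tame forcing preserves all cardinals and
cofinalities.

\begin{theorem}[Capture Theorem]\label{Capture}
Suppose that $\lambda\geq\kappa$ is regular, that $\kappa$ is
$\lambda$-supercompact and that $\eta=\lambda^+=2^\lambda$. Let
$\theta\geq\eta$ be a cardinal with $\theta^{<\kappa}=\theta$ and
$2^\theta=2^\eta$, and write $\Theta=2^\eta$. Let $\B$ be either the trivial
poset $\{\emptyset\}$ or $\coll(\kappa,\eta)$. Assume that for every tame
$\P$, the product $\P\times\B$ forces that there is a fine measure on
$P_\kappa\theta$.

Then some tame poset forces that there are a fine measure on
$P_\kappa\theta$ and an enumeration of $P(P_\kappa\theta)$ of length
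$\Theta$, both captured by $P(\eta)$.
\end{theorem}

It is of no use to code a measure that already exists, since the coding
adds sets which that measure does not decide. We shall instead code a
\emph{name} for a measure in the extension by a large product $\C$, and do
the coding by forcing with a factor of that same product. To bring the
measure down to the intermediate model, we need a $\kappa$-complete way of
deciding what the remaining factor forces. This will be supplied by a
generic filter for an ultrapower of $\C$, added in advance and coded along
with the name. The resulting measure has no reason to be normal, and this
is what separates strong compactness from supercompactness.

Two of the ingredients are borrowed. Clubs that code themselves by avoiding
stationary sets are used by Friedman and Magidor \cite{FM09}. Forcing over
$V$ with the ultrapower of a poset is a device of Woodin, from his proof
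that the GCH can fail at a measurable cardinal (see \cite{Cum10}). For
$\kappa$-complete ultrafilters containing the dense open subsets of a
poset, see also \cite{BGH21}. The point specific to our argument is Lemma
\ref{Key}, by which the filter added in advance also meets the dense sets
that the coding creates afterwards.

\begin{proof}[Proof of Theorem \ref{Capture}]
Let $A=P(\eta)^V$, and fix a normal fine measure $\mu$ on
$I=P_\kappa\lambda$. ``Almost all'' refers to $\mu$. Note that
$|I|=\lambda^{<\kappa}=\lambda$ and $|H_\eta|=\eta^\lambda=\eta$.

An \emph{array} is a function $q$ such that $\dom q\of A$ has size at most
$\lambda$ and each $q(a)$ is a nonempty closed bounded subset of $\eta$. We
put $q(a,\beta)=1$ if $\beta\in q(a)$, and $q(a,\beta)=0$ otherwise. Order
the arrays by $q'\leq q$ if $\dom q'\supseteq\dom q$ and $q'(a)$
end-extends $q(a)$ for all $a\in\dom q$. Given a function $f$ from an
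ordinal at most $\eta$ into $H_\eta$, say that $q$ is \emph{$f$-legal} if
each $q(a)$ is a subset of $\dom f$ and
\begin{equation}\tag{$*$}
f(\xi)\neq\la a\cap\xi,\ \beta,\ q(a,\beta)\ra
\quad\text{whenever }\beta<\xi\in q(a)\text{ and }\cf\xi\geq\kappa .
\end{equation}
An $f$-legal array stays legal when $f$ is extended.

A \emph{tagged array} is a pair $(q,u)$ consisting of an array $q$ and a
tag $u\in\B$. These are ordered coordinatewise, and $(q,u)$ is $f$-legal
when $q$ is. Two tagged arrays \emph{cohere} if their tags are comparable
and their values at each common $a$ are comparable under end-extension.
Fewer than $\kappa$ pairwise coherent tagged arrays have a greatest lower
bound, their \emph{meet}: take the union of the tags, the union of the
domains, and at each $a$ the closure of the union of the values. The meet
of the empty family is $(\emptyset,\emptyset)$. Any point added in taking a
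closure has cofinality less than $\kappa$, and $(*)$ demands nothing of
such a point. Thus, when $\dom f$ is a successor ordinal, a meet of
$f$-legal tagged arrays is $f$-legal.

A \emph{bundle} is a function $r$ from $I$ to the tagged arrays. It is
$f$-legal if all its values are. Put $r'\leq r$ if $r'(x)\leq r(x)$ for
almost all $x$.

\begin{sublemma}\label{Bundles}
Every directed family of at most $\lambda$ bundles has a lower bound $r$
such that each $r(x)$ is a meet of fewer than $\kappa$ values of bundles in
the family.
\end{sublemma}

\begin{proof}
List the family as $\{r_\alpha:\alpha<\lambda\}$. For each $\alpha$ and
$\beta$, the values $r_\alpha(x)$ and $r_\beta(x)$ cohere for almost all
$x$. By normality, for almost all $x$ the set $\{r_\alpha(x):\alpha\in x\}$
is pairwise coherent. Let $r(x)$ be its meet for these $x$, and the empty
meet for the others. By fineness, $r\leq r_\alpha$ for every $\alpha$.
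\end{proof}

Let $\R$ consist of the pairs $(f,r)$ such that $f:\xi+1\to H_\eta$ for
some $\xi<\eta$, called the \emph{height}, and $r$ is an $f$-legal bundle.
Put $(f',r')\leq(f,r)$ if $f'\supseteq f$ and $r'\leq r$. The first
coordinates of a generic filter $G\of\R$ unite to a function
$F:\eta\to H_\eta$, and the second coordinates form a directed set $g$ of
bundles. In $V[G]$, let $\C$ be the poset of $F$-legal arrays, and for
$X\of A$ let $\C_X=\{q\in\C:\dom q\of X\}$. Thus
$\C\cong\C_X\times\C_{A\setminus X}$.

Given an $\R$-name $\dot X$ for a subset of $A$, let $\P(\dot X)$ consist
of the triples $(f,r,q)$ in $V$, ordered coordinatewise, such that
\begin{itemize}
\item $(f,r)\in\R$ and $q$ is an $f$-legal array,
\item $\max q(a)$ is the height of $(f,r)$ for every $a\in\dom q$, and
\item $(f,r)\forces\dom\check q\of\dot X$.
\end{itemize}

The following construction will be used three times. Suppose that
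$\{(f_k,r_k,q_k)\}_k$ is a nonempty directed family of at most $\lambda$
conditions whose heights have no maximum, and let $\xi$ be the supremum of
the heights. For $v\in H_\eta$, put
$$f=\bigcup_kf_k\cup\{\la\xi,v\ra\},\qquad
q(a)=\bigcup_kq_k(a)\cup\{\xi\}\quad\text{for }a\in\bigcup_k\dom q_k,$$
and let $r$ be the lower bound of the $r_k$ given by Lemma \ref{Bundles}.
By directedness each $\bigcup_kq_k(a)$ is closed and unbounded in $\xi$, so
$q$ is an array. The bundle $r$ is $f$-legal whatever $v$ may be, since its
values are meets of $f$-legal tagged arrays. The array $q$ is $f$-legal
provided that
\begin{equation}\tag{$**$}
v\neq\la a\cap\xi,\ \beta,\ q(a,\beta)\ra
\quad\text{for all }a\in\dom q\text{ and }\beta<\xi .
\end{equation}
In that case $(f,r,q)$ is a lower bound of the family, which we call its
\emph{limit with top value $v$}. The value $v=\emptyset$ always satisfies
$(**)$.

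\begin{sublemma}\label{Tame}
The poset $\P(\dot X)$ is tame, and it is dense in $\R*\dot\C_{\dot X}$.
\end{sublemma}

\begin{proof}
Consider a directed family of at most $\lambda$ conditions. If the heights
have no maximum, its limit with top value $\emptyset$ is a lower bound. If
they have a maximum $\xi$, use $f=\bigcup_kf_k$, $q(a)=\bigcup_kq_k(a)$ and
the bundle of Lemma \ref{Bundles}. By directedness, each $q(a)$ is then a
value occurring in a condition of height $\xi$, so this too is a condition.

There are at most $\Theta^\lambda=\Theta$ conditions. For the chain
condition, let the support of $(f,r,q)$ be the union of $\dom q$ with the
domains of all the arrays occurring in $r$. It has size at most $\lambda$.
Since $\eta^\lambda=\eta$, among any $\eta^+$ conditions there are $\eta^+$
whose supports form a $\Delta$-system. Among these there are two which have
the same $f$, the same tag at each $x\in I$, and the same restrictions to
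the root of $q$ and of each $r(x)$. Taking unions of the corresponding
arrays produces a common extension, since legality is checked separately at
each $a$. So $\P(\dot X)$ is tame.

In particular $\R\cong\P(\check\emptyset)$ is tame, and so $V[G]$ has no
new arrays. Given $((f,r),\dot q)\in\R*\dot\C_{\dot X}$, extend $(f,r)$ to
decide $\dot q$ to be some $q$. Lengthen $f$ until its height is a
successor ordinal $\xi$ above every $\max q(a)$. Then $q$ is $f$-legal, and
adding $\xi$ to each $q(a)$ yields a condition of $\P(\dot X)$ below the
given one.
\end{proof}

For the next two lemmas, $\dot X$ is arbitrary, $G*H$ is generic for
$\R*\dot\C_{\dot X}$, $X=\dot X^G$ and $W=V[G][H]$. For $a\in X$, the set
$C_a=\bigcup\{q(a):q\in H,\ a\in\dom q\}$ is a club in $\eta$. For any
$a\in P(\eta)^W$, $\beta<\eta$ and $i<2$, let
$$S(a,\beta,i)=\{\xi<\eta:\cf\xi\geq\kappa\text{ and }
F(\xi)=\la a\cap\xi,\beta,i\ra\}.$$

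\begin{sublemma}\label{Coding}
In $W$, the set $S(a,\beta,i)$ is nonstationary if and only if $a\in X$ and
$i$ is the value at $\beta$ of the characteristic function of $C_a$.
Consequently, $X$ and $\la C_a:a\in X\ra$ are captured by $P(\eta)$ in $W$.
\end{sublemma}

\begin{proof}
If $a\in X$ and $i$ is that value, then $C_a\setminus(\beta+1)$ is disjoint
from $S(a,\beta,i)$ by $(*)$.

For the converse, suppose that $p_0\in\P(\dot X)$ forces that $\dot E$ is a
club in $\eta$, that $\dot a\of\eta$, and that $\dot a,\beta,i$ do not
satisfy the stated requirement. We may assume that the height of $p_0$
exceeds $\beta$. Using ${\leq}\lambda$-closure, build a descending sequence
of conditions $p_\zeta=(f_\zeta,r_\zeta,q_\zeta)$ for $\zeta<\kappa$, of
strictly increasing heights $\xi_\zeta$, such that $p_{\zeta+1}$
\begin{enumerate}
\item decides $\dot a\cap\xi_\zeta$,
\item forces that $\dot E$ meets the interval $(\xi_\zeta,\xi_{\zeta+1})$,
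and
\item forces $\dot a\cap\xi_{\zeta+1}\neq b\cap\xi_{\zeta+1}$ for every
$b\in\dom q_\zeta$ with $q_\zeta(b,\beta)=i$.
\end{enumerate}
To see that (3) can be met, consider such a $b$. Since
$\beta<\xi_\zeta=\max q_\zeta(b)$, the condition $p_\zeta$ forces that
$b\in\dot X$ and that the characteristic function of $C_b$ has value $i$ at
$\beta$. It therefore forces $\dot a\neq b$. There are at most $\lambda$
such $b$, so we may decide a point of difference for each of them and then
raise the height above these points.

Let $\xi=\sup_\zeta\xi_\zeta$, which has cofinality $\kappa$, and let
$z\of\xi$ be the union of the values decided in (1). By (3), the value
$v=\la z,\beta,i\ra$ satisfies $(**)$. The limit with top value $v$ forces
$\xi\in\dot E\cap S(\dot a,\beta,i)$. This proves stationarity.

An inner model of $W$ that includes $P(\eta)^W$ contains
$F\in H_{\eta^+}^W$. It is correct about cofinalities below $\eta$ and
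about stationary subsets of $\eta$. So it can define $X$ and
$\la C_a:a\in X\ra$ by the equivalence just proved.
\end{proof}

We come to the key lemma. Notice that the dense set in it may depend on $g$
itself, as well as on $H$.

\begin{sublemma}\label{Key}
If $E\in W$ is a dense subset of $\C\times\B$, then there is $r\in g$ with
$r(x)\in E$ for all $x\in I$.
\end{sublemma}

\begin{proof}
Suppose that $p_0\in\P(\dot X)$ forces that $\dot E$ is dense in
$\dot\C\times\B$. Working in $V$, we build for $\zeta<\kappa$ a descending
sequence of conditions $p_\zeta=(f_\zeta,r_\zeta,q_\zeta)$ of strictly
increasing heights, sets $K_\zeta$ of at most $\lambda$ many
$f_\zeta$-legal tagged arrays, and functions $e_\zeta$ with domain
$K_\zeta$.

At a limit stage $\zeta$, let $p_\zeta$ be a limit of the earlier
conditions. Given $p_\zeta$, let $K_\zeta$ be the closure under meets of
the set consisting of the values of $r_\zeta$, the members of the earlier
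$K_{\zeta'}$ and the values of the earlier $e_{\zeta'}$. It has size at
most $\lambda^{<\kappa}=\lambda$. Its members are $f_\zeta$-legal, so
$p_\zeta$ forces $K_\zeta\of\dot\C\times\B$. By ${\leq}\lambda$-closure,
there are $p_{\zeta+1}\leq p_\zeta$ and a function $e_\zeta$ such that
$$e_\zeta(c)\leq c\quad\text{and}\quad
p_{\zeta+1}\forces e_\zeta(c)\in\dot E\qquad\text{for all }c\in K_\zeta .$$
The values of $e_\zeta$ are forced to be $F$-legal, so by raising the
height of $p_{\zeta+1}$ we make them $f_{\zeta+1}$-legal. This completes
the recursion.

Let $(f,r,q)$ be the limit of the $p_\zeta$ with top value $\emptyset$. By
Lemma \ref{Bundles}, each $r(x)$ is a meet of fewer than $\kappa$ members
of $\bigcup_\zeta K_\zeta$. Since $\kappa$ is regular and the $K_\zeta$ are
increasing and closed under meets, $r(x)\in K_{\zeta(x)}$ for some
$\zeta(x)<\kappa$. Define
$$r'(x)=e_{\zeta(x)}(r(x)).$$
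Then $r'$ is an $f$-legal bundle and $r'\leq r$. So $(f,r',q)$ is a
condition below every $p_\zeta$. It forces that $r'\in\dot g$ and that
every value of $r'$ is in $\dot E$. The lemma follows by genericity.
\end{proof}

We can now choose $X$. Let $Z=P_\kappa\theta$, a set of size $\theta$ which
none of our forcing notions changes. Work in $V[G]$, where $G\of\R$ is
generic. Since $\P(\check A)$ is tame and dense in $\R*\dot\C$, the
hypothesis of the theorem provides a $\C\times\B$-name $\dot U$ for a fine
measure on $Z$. The tameness of $\R$ and the equation
$\Theta^\theta=\Theta$ in $V$ imply that $2^\theta=\Theta$ in $V[G]$. Also,
$\C$ has size $\Theta$, and it has the $\eta^+$-chain condition because
$\R*\dot\C$ does. So we may list the nice $\C$-names for subsets of $Z$ as
$\vec\tau=\la\tau_\alpha:\alpha<\Theta\ra$. Let
$$\Gamma=\{\la c,\alpha\ra: c\in\C\times\B,\ \alpha<\Theta,\
c\forces\tau_\alpha\in\dot U\},\qquad
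t=\la Z,\mu,g,\C,\vec\tau,\Gamma\ra .$$
The transitive closure of $\{t\}$ has size $\Theta=|A|$. Fix a bijection
$h:A\to\trcl(\{t\})$, and let
$$X=\{a\oplus b: a,b\in A\text{ and }h(a)\in h(b)\},$$
where $a\oplus b=\{2\xi:\xi\in a\}\cup\{2\xi+1:\xi\in b\}$. Then $X\of A$,
and any inner model containing $X$ recovers $t$ by a Mostowski collapse.
Let $\dot X$ be an $\R$-name forced to denote a set obtained in this way.
We claim that $\P(\dot X)$ is the desired forcing.

Let $H\of\C_X$ be $V[G]$-generic, and work in $W=V[G][H]$. No
$\lambda$-sequences have been added to $V$, so $\mu$ is still a
$\kappa$-complete ultrafilter on $I$. Let $\Q=\C_{A\setminus X}\times\B$,
and let $\pi:\C\times\B\to\Q$ be the projection. A $\Q$-generic extension
of $W$ is a $\C\times\B$-generic extension of $V[G]$, so $\dot U$ gives
rise to a $\Q$-name $\dot U'\in W$ for a fine measure on $Z$. Define
$$D=\bigl\{Y\of Z:\text{for some }r\in g,\ \
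\pi(r(x))\forces_\Q\check Y\in\dot U'\text{ for almost all }x\bigr\}.$$
Because $g$ is directed and $\dot U'$ is forced to be a fine proper filter,
$D$ is a fine proper filter. Suppose that $\la Y_\zeta:\zeta<\nu\ra\in W$
is a partition of $Z$, where $\nu<\kappa$. The set
$$E=\{c\in\C\times\B:\text{for some }\zeta<\nu,\ \
\pi(c)\forces_\Q\check Y_\zeta\in\dot U'\}$$
is dense, so by Lemma \ref{Key} some $r\in g$ has all its values in $E$. By
the $\kappa$-completeness of $\mu$, a single $\zeta$ serves for almost all
$r(x)$, and then $Y_\zeta\in D$. Therefore $D$ is a $\kappa$-complete
ultrafilter, and so a fine measure on $Z$.

It remains to see that $D$ is captured. Let $N$ be an inner model of $W$
that includes $P(\eta)^W$. By Lemma \ref{Coding}, $N$ contains $X$ and
$\la C_a:a\in X\ra$, and hence it contains $t$. It also contains $H$, since
$$H=\{q\in\C_X: q(a)\text{ is an initial segment of }C_a
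\text{ for all }a\in\dom q\}.$$
Indeed, an array in the set on the right is compatible with every member of
$H$, and so lies in $H$ by genericity. Every subset of $Z$ in $W$ is
$\tau_\alpha^H$ for some $\alpha$ such that $\tau_\alpha$ is a $\C_X$-name.
Listing these values, with $\emptyset$ at the other indices, gives an
enumeration of $P(Z)^W$ of length $\Theta$ that lies in $N$. Finally, by
the product lemma, for such $\alpha$ and for $(q',u)\in\Q$ we have
$$(q',u)\forces_\Q(\tau_\alpha^H)^{\vee}\in\dot U'
\quad\Longleftrightarrow\quad
\la(q\cup q',u),\alpha\ra\in\Gamma\text{ for some }q\in H.$$
So the definition of $D$ can be carried out in $N$ from $t$, $X$ and $H$.
Thus $D\in N$, and the Capture Theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{No}]
In case (b), let $\lambda=\kappa$. In both cases $\kappa$ is
$\lambda$-supercompact. Forcing with $\add(\lambda^+,1)$ makes
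$2^\lambda=\lambda^+$ and changes neither $V_\kappa$ nor $\lambda^+$. It
also preserves our hypothesis, since directed closure is preserved by
two-step iterations. So we may assume that $2^\lambda=\lambda^+$. Let
$\theta=\eta=\lambda^+$, and note that $\theta^{<\kappa}=\theta$.

In case (a), let $\B$ be trivial. Tame forcing preserves the
$\eta$-supercompactness of $\kappa$, so Theorem \ref{Capture} applies. In
case (b), let $\B=\coll(\kappa,\eta)$. If $\P$ is tame, then $\P\times\B$
is ${<}\kappa$-directed closed, so it forces that $\kappa$ is measurable
and that $|\eta|=\kappa$. It therefore forces that there is a fine measure
on $P_\kappa\eta$, and again Theorem \ref{Capture} applies.

We obtain a tame extension $W$ in which a fine measure on $P_\kappa\eta$ is
captured by $P(\eta)$. In $W$, the cardinal $\kappa$ is
$\eta$-supercompact in case (a) and $(\kappa+2)$-strong in case (b). Either
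way, there is $j:W\to M$ with critical point $\kappa$ such that
$P(\eta)^W\of M$ and $j(\kappa)>\eta$. In case (b) this is because subsets
of $\kappa^+$ are coded by sets of well-orderings of $\kappa$, and so by
members of $V_{\kappa+2}$. Lemma \ref{Reflect} gives the required
violations in $W$. Since $W$ and $V$ have the same $V_\kappa$, they are
violations in $V$.
\end{proof}

The proof also tells us how large a poset is needed to destroy
supercompactness in the presence of level-by-level agreement.

\begin{corollary}\label{Size}
Suppose that $\kappa$ is supercompact, that $2^\kappa=\kappa^+$ and
$2^{\kappa^+}=\kappa^{++}$, and that level-by-level agreement holds below
$\kappa$. Then some ${\leq}\kappa$-directed closed, $\kappa^{++}$-c.c.\
poset of size at most $\kappa^{++}$ forces that $\kappa$ is not
$\kappa^+$-supercompact.
\end{corollary}

\begin{proof}
These are the tame posets for $\lambda=\kappa$. The part of a tame poset
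below a condition is tame, so if the corollary failed, every tame poset
would force that $\kappa$ is $\kappa^+$-supercompact. When
$2^\kappa=\kappa^+$, this is all that the proof of Theorem \ref{No}(a)
uses.
\end{proof}

Corollary \ref{Size} applies after the lottery preparation preserving
level-by-level agreement of \cite[Section 2]{AH02}. Apter and Hamkins asked
whether $\kappa$ is fully indestructible in that model, and we see that it
is not. They proved that it is indestructible there by all
${<}\kappa$-directed closed posets of size at most $\kappa^+$, so the bound
$\kappa^{++}$ is optimal. The degree of strongness in Theorem \ref{No}(b)
is optimal too, since indestructible measurability, and indeed
indestructible strong compactness, is consistent with level-by-level
agreement \cite{Apt07}.

We can also answer the closing question of \cite{AH02}, which asks whether
a supercompact cardinal can coexist with level-by-level agreement and
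\emph{universal indestructibility}. This is the principle, from
\cite{AH99}, that every degree of supercompactness of every cardinal
$\gamma$ is indestructible by ${<}\gamma$-directed closed forcing.

\begin{corollary}
If universal indestructibility and level-by-level agreement both hold, then
no cardinal $\gamma$ is even $\gamma^+$-supercompact.
\end{corollary}

\begin{proof}
Otherwise Theorem \ref{No}(a) applies with $\kappa=\lambda=\gamma$.
\end{proof}

\section{Disagreement over many levels}

One might hope to rescue the agreement by conceding a few levels, asking
for instance only that $\gamma^{++}$-strong compactness imply
$\gamma^+$-supercompactness. This hope fails, because the cardinal $\theta$
in the Capture Theorem may be much larger than $\eta$.

\begin{theorem}\label{Wide}
Suppose that the supercompactness of $\kappa$ is indestructible by
${\leq}\kappa$-directed closed forcing, and let $\alpha<\kappa$. Then there
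are stationarily many $\gamma<\kappa$ such that
\begin{enumerate}
\item $2^\gamma=\gamma^+$ and $2^{\gamma^+}=\gamma^{+\alpha+2}$,
\item $\gamma$ is $\gamma^{+\alpha+1}$-strongly compact, and
\item $\gamma$ is not $\gamma^+$-supercompact.
\end{enumerate}
\end{theorem}

\begin{proof}
We first arrange the cardinal arithmetic. Force $2^\kappa=\kappa^+$ with
$\add(\kappa^+,1)$, and let $\theta$ be the $\kappa^{+\alpha+1}$ of this
extension. Next force $2^\theta=\theta^+$ with $\add(\theta^+,1)$, which
adds no $\theta$-sequences. Finally force with $\add(\kappa^+,\theta^+)$,
which is $\kappa^{++}$-c.c.\ and has size $\theta^+$. In the resulting
model,
$$2^\kappa=\kappa^+,\qquad\theta=\kappa^{+\alpha+1},\qquad
2^{\kappa^+}=2^\theta=\theta^+ .$$
All three steps are ${\leq}\kappa$-directed closed, so the hypothesis on
$\kappa$ still holds. In particular, $\theta^{<\kappa}=\theta$.

Apply Theorem \ref{Capture} with $\lambda=\kappa$ and trivial $\B$. We
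obtain an extension $W$, with the same cardinals, in which a fine measure
$D$ on $P_\kappa\theta$ and an enumeration of $P(P_\kappa\theta)$ of length
$\theta^+$ are captured by $P(\kappa^+)$. Since $\kappa$ is supercompact in
$W$, Observation \ref{Obs} provides a $\kappa^+$-supercompactness embedding
$j:W\to N$ such that $\kappa$ is not $\kappa^+$-supercompact in $N$.

The model $N$ contains $D$, so $\kappa$ is $\theta$-strongly compact there.
It contains the enumeration, and hence every subset of $\theta$. So $N$ and
$W$ have the same cardinals up to and including $\theta^+$, and
$\theta=\kappa^{+\alpha+1}$ in $N$. The enumeration shows that
$2^{\kappa^+}\leq\theta^+$ in $N$, and the reverse inequality holds because
$P(\kappa^+)^W\of N$. Also $2^\kappa=\kappa^+$ in $N$, since
$H_{\kappa^{++}}^W\of N$.

Thus $\kappa$ satisfies (1)--(3) in $N$. As $j(\alpha)=\alpha$, the set of
$\gamma<\kappa$ satisfying (1)--(3) belongs to the normal measure derived
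from $j$, and so is stationary in $W$. This set is computed in $V_\kappa$,
which we have not changed. So it is the same set in $V$, and it is
stationary there.
\end{proof}

These cardinals cannot be explained away as Menas exceptions. Suppose, for
example, that $\kappa$ is not a limit of strongly compact cardinals. A
cardinal that is $\nu$-strongly compact for all $\nu<\kappa$ is fully
strongly compact, by the summation of measures used in Lemma \ref{Reflect}.
Hence every sufficiently large $\delta<\kappa$ fails to be $\nu$-strongly
compact for some $\nu<\kappa$, and so club many $\gamma<\kappa$ are not
limits of $\gamma$-strongly compact cardinals. Stationarily many of these
satisfy Theorem \ref{Wide}.

\section{Indestructibility with agreement up to an exponential}

By Theorem \ref{Wide}, in the presence of an indestructible supercompact
cardinal, strong compactness at every degree below $2^\eta$ does not in
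general imply $\eta$-supercompactness. We now show that the very next
regular degree can suffice, for all cardinals at once and with no
exceptions. Say that $\gamma$ is \emph{supercompact up to} $\iota>\gamma$
if it is $\nu$-supercompact for every $\nu<\iota$.

\begin{theorem}\label{Yes}
Suppose that $\kappa$ is supercompact and that no cardinal is supercompact
up to an inaccessible cardinal. Then there is a forcing extension in which
$\kappa$ is indestructibly supercompact and the following holds: whenever
$\gamma\leq\eta$ and $\rho\geq2^\eta$ are regular cardinals and $\gamma$ is
$\rho$-strongly compact, $\gamma$ is $\eta$-supercompact.
\end{theorem}

The second hypothesis costs nothing in consistency strength. If it fails,
let $\iota$ be the least inaccessible cardinal up to which some cardinal is
supercompact. Then both hypotheses hold in $V_\iota$, for that cardinal.

For regular $\rho>\omega_1$, let $\NR_\rho$ be the usual forcing that adds,
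by initial segments, a nonreflecting stationary subset of
$\rho\cap\Cof_\omega$. It is \emph{$\rho$-strategically closed}: in the
game in which two players build a descending sequence of conditions, the
player who moves at even and limit stages has a strategy to continue
through all stages below $\rho$. In particular, it adds no sequences of
length less than $\rho$. See \cite{Cum10} for this forcing and for the
standard facts about Easton iterations and lifting embeddings used below.
The use of nonreflecting stationary sets to limit strong compactness goes
back to Kimchi and Magidor (see \cite{AS97}). As in \cite{AH99}, we let the
forcing at each stage depend on how much supercompactness survives there.

\begin{sublemma}\label{Pullback}
Suppose that $\eta\geq\kappa$ and that $\rho\geq2^{\eta^{<\kappa}}$ is
regular. If $\kappa$ is $\eta$-supercompact in some extension by
$\NR_\rho$, then it is $\eta$-supercompact in the ground model.
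\end{sublemma}

\begin{proof}
Let $s$ force that $\dot U$ is a normal fine measure on $P_\kappa\eta$.
List the subsets of $P_\kappa\eta$ as $\la Y_\alpha:\alpha<\rho\ra$. Using
the strategy, build a descending sequence $\la s_\alpha:\alpha<\rho\ra$
below $s$ such that $s_\alpha$ decides whether $Y_\alpha\in\dot U$. Let $U$
consist of the sets for which the decision is positive. Since $\rho$ is
regular and greater than $\eta$, the decisions about any $\eta$ many sets
are all made by a single condition. Each instance of the assertion that $U$
is a fine $\kappa$-complete ultrafilter closed under diagonal intersections
involves at most $\eta$ sets, so each is true.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Yes}]
We use the following consequence of Hamkins's Gap Forcing Theorem
\cite{Ham01}: if $\gamma$ is $\nu$-supercompact after adding a Cohen real
and then forcing with a ${\leq}\omega_1$-strategically closed poset, then
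$\gamma$ is $\nu$-supercompact in the ground model. (Here
${\leq}\beta$-strategic closure refers to the game of length $\beta+1$.)
Fix also a Laver function $\ell:\kappa\to V_\kappa$, as in \cite{Lav78}.
Thus for every cardinal $\chi\geq\kappa$ and every $x\in H_{\chi^+}$ there
is a $\chi$-supercompactness embedding $j$ with critical point $\kappa$ and
$j(\ell)(\kappa)=x$. Write $\gamma^*$ for the least inaccessible cardinal
of $V$ above $\gamma$.

Let $\P$ be the Easton support iteration of length $\kappa$ that adds a
Cohen real at stage $0$ and otherwise acts only at inaccessible stages
$\gamma$, in two steps. The first step $\dot\Q_\gamma$ is $\ell(\gamma)$,
if this is a $\P_\gamma$-name in $V_{\gamma^*}$ for a
${<}\gamma$-directed closed poset, and is trivial otherwise. In the
extension by $\P_\gamma*\dot\Q_\gamma$, let $\eta_\gamma$ be the least
regular $\eta\geq\gamma$ such that $\gamma$ is not $\eta$-supercompact, and
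let $\rho_\gamma$ be the least regular cardinal that is at least
$2^{\eta_\gamma^{<\gamma}}$. The second step is $\NR_{\rho_\gamma}$.

Inductively, $\P_\gamma*\dot\Q_\gamma$ has size less than $\gamma^*$. Since
$\gamma$ is not supercompact up to $\gamma^*$ in $V$, the Gap Forcing
Theorem shows that $\eta_\gamma$ exists and is less than $\gamma^*$. So
$\rho_\gamma<\gamma^*$, and we may take $\P_{\gamma+1}\in V_{\gamma^*}$.
The forcing after stage $\gamma$ is ${\leq}\beta$-strategically closed for
every $\beta<\gamma^*$, and so adds no sequences of length less than
$\gamma^*$. Let $G\of\P$ be $V$-generic.

We claim first that $\kappa$ is indestructibly supercompact in $V[G]$. Let
$\dot\Q$ be a $\P$-name for a ${<}\kappa$-directed closed poset, possibly
trivial, let $H\of\Q$ be $V[G]$-generic, and let $W=V[G][H]$. Suppose that
$\kappa$ is not supercompact in $W$. In $W$, let $\eta\geq\kappa$ be the
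least regular cardinal such that $\kappa$ is not $\eta$-supercompact, and
let $\rho$ be the least regular cardinal that is at least
$2^{\eta^{<\kappa}}$. Choose a strong limit cardinal $\chi>\rho$ with
$\dot\Q\in H_\chi$, and a $\chi$-supercompactness embedding $j:V\to M$ with
$j(\ell)(\kappa)=\dot\Q$.

There is no inaccessible cardinal above $\kappa$ in $V$, and so none in
$(\kappa,\chi]$ in $M$. Hence the first step at stage $\kappa$ of $j(\P)$
is $\dot\Q$. The model $M[G][H]$ is closed under $\chi$-sequences in $W$,
so it computes $\eta$, $\rho$ and $\NR_\rho$ as $W$ does. The rest of
$j(\P)$ over $M[G][H]$ is therefore $\NR_\rho*\dot\P_{\mathrm{tail}}$,
where $\Ptail$ is ${\leq}\chi$-strategically closed. Force over $W$ to add
$S*\Gtail$ for this poset, and lift the embedding to $j:V[G]\to M[j(G)]$,
where $j(G)=G*H*S*\Gtail$. In $M[j(G)]$, the set $j[H]$ is a directed
subset of $j(\Q)$ of size less than $j(\kappa)$, so it has a lower bound.
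Forcing with $j(\Q)$ below this master condition, we lift $j$ further to
$W$. Let
$$U=\{Y\in P(P_\kappa\eta)^W: j[\eta]\in j(Y)\}.$$
The forcing performed after $S$ is ${\leq}\chi$-strategically closed in
$M[G][H][S]$, and hence in $W[S]$, where that model is closed under
$\chi$-sequences. So $U\in W[S]$. Since $S$ adds no subsets of
$P_\kappa\eta$ and no functions from $P_\kappa\eta$ to $\eta$, the set $U$
is a normal fine measure in $W[S]$. By Lemma \ref{Pullback}, $\kappa$ is
$\eta$-supercompact in $W$, contrary to the choice of $\eta$. This proves
the claim.

We turn to the agreement. Suppose that, in $V[G]$, the cardinals
$\gamma\leq\eta$ and $\rho\geq2^\eta$ are regular and $\gamma$ is
$\rho$-strongly compact. Then $\gamma$ is inaccessible in $V$, so
$\gamma\leq\kappa$, and by the claim we may assume $\gamma<\kappa$. Let
$V'\of V[G]$ be the extension by $\P_\gamma*\dot\Q_\gamma$. The passage
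from $V'$ to $V[G]$ adds no sequences of length less than $\rho_\gamma$.
The set added to $\rho_\gamma$ at stage $\gamma$ is still stationary and
nonreflecting in $V[G]$, so $\gamma$ is not $\rho_\gamma$-strongly compact
there. Thus $\rho<\rho_\gamma$.

Suppose toward a contradiction that $\eta_\gamma\leq\eta$. Then
$\eta_\gamma$ is regular and $\gamma$ is $\eta_\gamma$-strongly compact in
$V[G]$, so $\eta_\gamma^{<\gamma}=\eta_\gamma$ there by Solovay's theorem.
As $2^{\eta_\gamma}\leq\rho$, the model $V[G]$ has an enumeration of
$P(P_\gamma\eta_\gamma)$ of length $\rho$. This enumeration lies in $V'$,
where $\rho$ is also regular. So $\rho_\gamma\leq\rho$ by the definition of
$\rho_\gamma$, a contradiction.

Hence $\eta<\eta_\gamma$, and $\gamma$ is $\eta$-supercompact in $V'$. In
particular $|P_\gamma\eta|=\eta$ in $V'$. Since no $\eta$-sequences are
added thereafter, a normal fine measure on $P_\gamma\eta$ in $V'$ remains
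one in $V[G]$. So $\gamma$ is $\eta$-supercompact in $V[G]$, as required.
\end{proof}

Theorems \ref{Wide} and \ref{Yes} identify $2^\eta$ as the threshold for
regular degrees of compactness, which are the only degrees that
level-by-level agreement concerns. When $2^\eta$ is singular, however,
Theorem \ref{Yes} makes no claim about the degree $2^\eta$ itself, and our
methods leave the following open.

\begin{question}
Is it consistent with an indestructible supercompact cardinal that, for all
regular $\gamma\leq\eta$, every $2^\eta$-strongly compact $\gamma$ is
$\eta$-supercompact, even when $2^\eta$ is singular?
\end{question}

\end{document}
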